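\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ztr}{\ZZ_{\mathrm{tr}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\MSch}{\mathbf{\underline{M}Sch}}
\newcommand{\MSm}{\mathbf{\underline{M}Sm}}
\newcommand{\MCor}{\mathbf{\underline{M}Cor}}
\newcommand{\MSmCor}{\mathbf{\underline{M}SmCor}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\Shv}{\mathbf{Shv}}
\newcommand{\Mt}{\underline{\mathrm{M}}\tau}
\newcommand{\Mrqfh}{\underline{\mathrm{M}}\mathrm{rqfh}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
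\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rqfh}{\mathrm{rqfh}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}

\title{A short proof that sheafification preserves modulus transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kelly and Miyazaki's theorem that Nisnevich,
\'etale and rqfh sheafification preserve transfers on modulus pairs, over any
quasi-compact separated base with Noetherian interior.

The geometric input is that a proper morphism which is finite over the
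interior becomes finite after an admissible blowup. We prove this by writing
down the centre of the blowup, using a quadratic equation. No flattening
theorem, Riemann--Zariski space or theory of points is needed. The published
statement also lists the Zariski topology, and we show that this case is false.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Background.} Voevodsky's construction of motives rests on the fact
that the Nisnevich sheafification of a presheaf with transfers again has
transfers, \cite[\S3.1]{Voe}. The reason is that a correspondence is finite
over its source, and a finite scheme over a henselian local scheme splits into
henselian local pieces.

In the theory of motives with modulus, a scheme is replaced by a pair
consisting of a total space and a divisor. The closure of a correspondence is
then only \emph{proper} over the total space of its source, so Voevodsky's
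argument does not apply directly. Kahn, Miyazaki, Saito and Yamazaki overcame
this over a field, \cite[Thm.~2]{KMSY}, and Kelly and Miyazaki over a general
base, \cite{KM}.

\textbf{The current work.} We reprove the theorem which gives \cite{KM} its
title. The notation is recalled below.

\begin{theo}[{\cite[Thm.~6.6]{KM}}]\label{A}
Let $\sS$ be a modulus pair with quasi-compact separated total space and
Noetherian interior. Suppose that either
\begin{enumerate}
\item $(\sC,\sD)=(\MSch_\sS,\MCor_\sS)$ and $\tau\in\{\Nis,\et,\rqfh\}$, or
\item $(\sC,\sD)=(\MSm_\sS,\MSmCor_\sS)$ and $\tau\in\{\Nis,\et\}$.
\end{enumerate}
Then the inclusion $\Shv_{\Mt}(\sD)\to\PSh(\sD)$ has a left adjoint
$a^{tr}$, and there is a natural isomorphism
$(a^{tr}F)|_\sC\cong a(F|_\sC)$, where $a$ is $\Mt$-sheafification on $\sC$.
\end{theo}

The statement in \cite{KM} also allows $\tau=\Zar$. That case is false,
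Prop.~\ref{zar}, and Theorem~\ref{A} contains all the others. The geometry is
concentrated in the following ``finite-ification'' theorem, which includes
\cite[Thm.~2.14]{KM}.

\begin{theo}\label{B}
Let $\sY$ be a modulus pair with qcqs total space, and let $\sZ\to\sY$ be a
minimal proper morphism such that $Z^\circ\to Y^\circ$ is finite. Then there
is an admissible blowup $\sY'\to\sY$ such that the strict transform
$\sZ_{\sY'}\to\sY'$ is finite.
\end{theo}

The proof of Theorem~\ref{A} in \cite{KM} passes through Raynaud--Gruson
flattening, quasi-compactness of relative Riemann--Zariski spaces, limits of
modulus pairs, a classification of local modulus pairs, Deligne's theorem on
points, continuity of cycles, and Suslin--Voevodsky's description of the qfh
sheaf of cycles. We use none of these, and no result of \cite{KM}.
Theorem~\ref{B} takes about a page. After that, we treat one correspondence at
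a time, and a formal argument finishes the proof. Our only inputs are standard
facts about schemes and sites, and the functoriality of cycles \emph{without}
modulus.

\textbf{Definitions.} A \emph{modulus pair} $\sX=(\ol X,X^\infty)$ is a scheme
together with an effective Cartier divisor. Its \emph{interior}
$X^\circ=\ol X\setminus X^\infty$ is schematically dense in the \emph{total
space} $\ol X$. An \emph{ambient morphism} $\sY\to\sX$ is a morphism
$\ol Y\to\ol X$ with $Y^\infty\geq X^\infty|_{\ol Y}$. It is \emph{minimal} if
equality holds, and it is called proper, finite, etc.\ if $\ol Y\to\ol X$ is.
An \emph{admissible blowup} is a minimal proper morphism which is an
isomorphism on interiors. An example is the blowup of a finite type ideal
which is trivial on the interior, \cite[0809]{Stacks}.

The category $\MSch_\sS$ is obtained from separated finite type pairs over
$\sS$ by inverting admissible blowups. Its full subcategory $\MSm_\sS$
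consists of the $\sX$ with $X^\circ\to S^\circ$ smooth. The categories
$\MCor_\sS$ and $\MSmCor_\sS$ have the same objects as these, with
correspondences as morphisms, Def.~\ref{cor}. The \emph{$\Mt$-topology} is
generated by the families of minimal morphisms whose total spaces form a
$\tau$-covering. Here an $\rqfh$-covering is a finite composition of Zariski
coverings and jointly surjective families of finite morphisms. Presheaves take
values in abelian groups. A \emph{presheaf with transfers} is an additive
presheaf on $\sD$, and it is a \emph{sheaf} if its restriction to $\sC$ is one.

\textbf{Connection to other works.} The \v Cech homotopy in Prop.~\ref{cech}
is Voevodsky's, \cite[Prop.~3.1.3]{Voe}. The idea of first making a
correspondence finite by a blowup comes from \cite[\S1.6, Thm.~4.5.7]{KMSY},
where it is carried out using \cite{RG}. The statement of Theorem~\ref{B} is
not new either. It also follows from \cite[Cor.~5.7.10]{RG}, a consequence of
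the flattening theorem, for which see also Guignard's proof \cite{Gui} on the
limit of all admissible blowups. Blowing up the coefficients of an equation is
the classical way to flatten a hypersurface. What we have not seen elsewhere is
Lem.~\ref{root}, which produces a suitable equation. Prop.~\ref{qfh} is a
direct proof of \cite[Prop.~5.26]{KM}, modelled on the splitting of cycles in
\cite[\S4.2]{SV}. Testing the modulus condition on valuation rings is an idea
of \cite{KM}, and Prop.~\ref{formal} is a standard argument about comonads.

\textbf{Outline.} Section~\ref{s1} records how coverings pull back.
Section~\ref{s2} proves Theorem~\ref{B}. Section~\ref{s3} applies it to
correspondences, and Section~\ref{s4} deduces Theorem~\ref{A}. The appendix,
which is not used in the proof, gives the Zariski counterexample and discusses
a discrepancy between two forms of the modulus condition in \cite{KM}.

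\section{Modulus pairs and coverings}\label{s1}

Let $\sV\to\sX$ be minimal and $\sY\to\sX$ ambient. Consider the closed
subscheme of $\ol V\times_{\ol X}\ol Y$ cut out by the functions which are
killed by a power of a local equation of $Y^\infty$. On it, $Y^\infty$ is a
Cartier divisor, so we obtain a pair $\sV_\sY$, the \emph{strict transform}.
It is minimal over $\sY$ and has interior $V^\circ\times_{X^\circ}Y^\circ$. If
$\ol V\to\ol X$ is flat, its total space is all of $\ol V\times_{\ol X}\ol Y$.

Strict transforms of admissible blowups are admissible blowups. Two ambient
morphisms to a separated pair are equal if they agree on the interior. These
two facts give a calculus of right fractions. Thus any morphism of $\MSch_\sS$
becomes ambient after an admissible blowup of its source, and is determined by
its effect on interiors.

\begin{lemm}\label{bc}
If $\sV,\sX,\sY$ lie in $\MSch_\sS$, then $\sV_\sY$ is the fibre product
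$\sV\times_\sX\sY$.
\end{lemm}

\begin{proof}
Take compatible morphisms from $\sT$ to $\sV$ and $\sY$. We may assume they are
ambient, so they define $\ol T\to\ol V\times_{\ol X}\ol Y$. A local equation of
$Y^\infty$ divides one of $T^\infty$, hence is a nonzerodivisor on $\ol T$. So
we get an ambient morphism $\sT\to\sV_\sY$. Uniqueness can be checked on
interiors.
\end{proof}

Let $\tau$ be $\Nis$ or $\et$. A Nisnevich covering is an \'etale covering
which is surjective on $K$-points for all fields $K$. On a qcqs scheme this
agrees with the definition by splitting sequences, and every covering has a
finite subcovering, \cite[App.~A]{BH}. So the $\Mt$-topology is generated by
the \emph{finite} families of minimal morphisms which are $\tau$-coverings on
total spaces. We call these \emph{basic coverings}. By Lem.~\ref{bc} they are
stable under base change, in $\MSm_\sS$ as well as in $\MSch_\sS$. Hence, by
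\cite[II, Cor.~2.3]{SGA4},
\begin{equation}\label{crit}
\text{a presheaf satisfying descent for basic coverings is an $\Mt$-sheaf.}
\end{equation}

\section{Finite-ification}\label{s2}

\begin{rema}
Here is the idea. We must make the fibres of $\ol Z\to\ol Y$ finite, that is,
make each coordinate $b$ on $\ol Z$ algebraic over the residue fields of the
base. Locally $b$ solves an equation $cT-d=0$ with $c,d$ integral over
$Y^\circ$. We would like to eliminate $c,d$ and blow up the coefficients of the
resulting equation, but that centre may meet $Y^\circ$. So we use
$f^mT^2+cT-d=0$ instead, where $f$ is an equation of $Y^\infty$. Its leading
coefficient is invertible on $Y^\circ$, and for large $m$ it still has a root
congruent to $b$.
\end{rema}

We write valuations multiplicatively.

\begin{lemm}\label{root}
Let $A$ be a ring, $f\in A$, and $B$ an $A$-algebra such that $\Spec B_f$ is an
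open subscheme of a finite $A_f$-scheme. For each $b\in B$ there is a
polynomial $N\in A[T]$, whose leading coefficient is a power of $f$, with the
following property.

If $B\to R$ is a homomorphism to a valuation ring with algebraically closed
fraction field, and $0<|f|<1$, then $N$ has a root $\beta\in R$ with
$|\beta-b|<1$.
\end{lemm}

\begin{proof}
Let $\Spec C$ be the finite $A_f$-scheme. Write $\Spec B_f$ as a finite union
of principal opens $D(c_i)$ of $\Spec C$. After replacing the $c_i$ by powers,
there are $d_i\in C$ with $c_ib=d_i$ in $B_f$. The $c_i$ generate the unit
ideal of $B_f$, so for some $m\geq1$ and $e_i\in B$ we have
\[ f^{m-1}=\textstyle\sum_i e_ic_i\quad\text{in }B_f. \]
Put $Q_i=f^mT^2+c_iT-d_i\in C[T]$. As $f$ is a unit in $C$, each $C[T]/(Q_i)$
is finite over $A_f$. Hence some monic polynomial in $A_f[T]$ is divisible in
$C[T]$ by every $Q_i$. Clearing its denominators gives $N$.

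Now let $B\to R$ be given, and let $K$ be the fraction field of $R$. By the
displayed equation, $|c_i|\geq|f|^{m-1}$ for some $i$. Then
$\varepsilon=f^m/c_i$ satisfies $0<|\varepsilon|<1$, and in $K[T]$ we have
\[ Q_i=c_i(\varepsilon T^2+T-b). \]
The two roots have sum $-1/\varepsilon$, so one of them has absolute value at
least $|\varepsilon|^{-1}$. Their product is $-b/\varepsilon$, so the other,
$\beta$, has $|\beta|\leq|b|\leq1$. Thus $\beta\in R$, $N(\beta)=0$, and
$|\beta-b|=|\varepsilon\beta^2|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{The blowup.} Cover $\ol Z$ by finitely many affine opens $\Spec B$, each
lying over an affine open $\Spec A\subseteq\ol Y$ on which $Y^\infty$ has an
equation $f$. Choose finitely many generators $b$ of each $A$-algebra $B$. For
each $b$, take $N$ as in Lem.~\ref{root}. Its coefficients generate an ideal
$I\subseteq A$ containing some $f^n$. Since $\ol Y$ is qcqs, $I$ extends to a
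finite type ideal on $\ol Y$, \cite[01PF]{Stacks}. After adding
$\OO(-nY^\infty)$, this extension is trivial on $Y^\circ$. Let $\sY'\to\sY$ be
the blowup of the product of these finitely many ideals. Each of them becomes
invertible on $\ol Y'$, \cite[080A]{Stacks}.

\emph{The fibres.} Let $\ol Z'$ be the total space of $\sZ_{\sY'}$, and let
$z\in\ol Z'$ have image $y\in\ol Y'$. We claim that $k(z)/k(y)$ is algebraic.
This is clear if $y\in Y^\circ$, so suppose not. Choose one of the charts
$\Spec B$ containing the image of $z$. Then $k(z)$ is generated over $k(y)$ by
the values $b(z)$ of the chosen generators.

As $f$ is a nonzerodivisor in $\OO_z$, some prime of $\OO_z$ does not contain
$f$. Dominating the quotient by this prime, we find a local homomorphism
$\OO_z\to R$ to a valuation ring with algebraically closed fraction field, such
that $0<|f|<1$. Fix a generator $b$, with its $N$ and $I$, and let $\beta\in R$
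be the root given by Lem.~\ref{root}. We have $I\OO_y=(u)$ for a nonzerodivisor
$u$. So $N=uN_0$, where the coefficients of $N_0\in\OO_y[T]$ generate the unit
ideal. Since $u$ divides $f^n$, it is nonzero in $R$, and therefore
$N_0(\beta)=0$. Reducing modulo the maximal ideal of $R$, we see that $b(z)$ is
a root of the nonzero polynomial $\ol{N_0}\in k(y)[T]$. This proves the claim.

So every point of every fibre of $\ol Z'\to\ol Y'$ is closed in that fibre, and
the fibres are finite. A proper morphism with finite fibres is finite,
\cite[02LS]{Stacks}.
\end{proof}

We will use the theorem through the next two consequences. In both, $\sY$ is an
object of $\sC$ and $\sZ\to\sY$ is as in Theorem~\ref{B}.

\begin{coro}\label{cover}
If $\sC=\MSch_\sS$ and $Z^\circ\to Y^\circ$ is surjective, then $\sZ\to\sY$ is
an $\Mrqfh$-covering.
\end{coro}

\begin{proof}
The finite morphism $\sZ_{\sY'}\to\sY'$ is surjective, since its image is
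closed and contains the interior. It is isomorphic to $\sZ\to\sY$ in $\sC$,
because $\sZ_{\sY'}\to\sZ$ and $\sY'\to\sY$ are admissible blowups.
\end{proof}

\begin{coro}\label{split}
Let $\tau$ be $\Nis$ or $\et$, and let $W\to\ol Z$ be a $\tau$-covering of
finite presentation. Then there is an $\Mt$-covering $\{\sY_j\to\sY\}$ in $\sC$
by minimal morphisms such that $W$ acquires a section over the total space of
each $\sZ_{\sY_j}$.
\end{coro}

\begin{proof}
By Theorem~\ref{B} we may assume that $\ol Z\to\ol Y$ is finite. Let $P$ be the
henselisation of $\ol Y$ at a point, or the strict henselisation if $\tau=\et$.
Then $\ol Z\times_{\ol Y}P$ is a finite disjoint union of henselian, resp.\
strictly henselian, local schemes, \cite[04GH]{Stacks}. So $W$ has a section
over it. By finite presentation, \cite[01ZC]{Stacks}, there is already a
section over $\ol Z\times_{\ol Y}U$ for one of the affine \'etale
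neighbourhoods $U$ whose limit is $P$. As the point varies, these $U$ form a
$\tau$-covering of $\ol Y$. Give them the modulus pulled back from $\ol Y$.
\end{proof}

\section{Correspondences with modulus}\label{s3}

\subsection{Cycles without modulus}
For a separated finite type morphism $W\to U$ of Noetherian separated schemes,
write $c(W/U)$ for Suslin--Voevodsky's group $c_{equi}(W/U,0)$. Its elements
are certain formal sums $\alpha$ of integral closed subschemes of $W$, each
finite over $U$ and dominating an irreducible component. We write $|\alpha|$
for the support. We need only the following facts, see
\cite[\S\S3.3, 3.6, 3.7]{SV} and \cite[App.~1A]{MVW}.
\begin{enumerate}
\item The group $c(W/U)$ is covariant in $W$ and contravariant under base
change in $U$, and these operations commute. The support of a pushforward lies
in the image of the support, and that of a pullback lies in its preimage. For
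$W'\subseteq W$ closed, $c(W'/U)$ is the subgroup of cycles supported on $W'$.
\item The groups $c(Y\times_{S^\circ}X/Y)$ are the morphisms $Y\to X$ of an
additive category, which receives a graph functor from separated finite type
$S^\circ$-schemes. Composition with a graph is pushforward or pullback. The
support of $\beta\circ\alpha$ lies in the image of the fibre product of
$|\alpha|$ and $|\beta|$.
\end{enumerate}

\subsection{The modulus condition}
Let $\sX,\sY\in\MSch_\sS$, and let $f,g$ denote local equations of
$Y^\infty,X^\infty$. Let $Z\subseteq Y^\circ\times_{S^\circ}X^\circ$ be an
integral closed subscheme which is finite over $Y^\circ$, with closure $\ol Z$
in $\ol Y\times_{\ol S}\ol X$. By finiteness, $Z$ is closed in
$Y^\circ\times_{\ol S}\ol X$. So the part of $\ol Z$ over $Y^\circ$ is exactly
$Z$.

\begin{defi}\label{cor}
We call $Z$ \emph{left proper} if $\ol Z\to\ol Y$ is proper. We call it
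\emph{admissible} if $Y^\infty\geq X^\infty$ on the normalisation of $\ol Z$,
that is, if $f/g$ is locally integral over $\OO_{\ol Z}$. A
\emph{correspondence} $\sY\to\sX$ is an element of
$c(Y^\circ\times_{S^\circ}X^\circ/Y^\circ)$ whose components are all left proper
and admissible. These form a group $\Ztr(\sX)(\sY)$.
\end{defi}

\begin{rema}
This is the condition of \cite{KMSY}. In \cite[Lem.~5.36]{KM} it is expressed
on the product $\sY\times_\sS\sX$, whose modulus is locally the larger of
$Y^\infty$ and $X^\infty$, by asking that the larger one be $Y^\infty$. For the
wording of \cite[Def.~5.6]{KM}, see \S\ref{weak}.
\end{rema}

The next two statements only serve to check that $\MCor_\sS$ is a category.

\begin{lemm}\label{val}
$Z$ is left proper and admissible if and only if the following holds. Let $R$
be a valuation ring with fraction field $K$, and let $(y,x)\in Z(K)$. If $y$
extends to $\ol Y(R)$, then $x$ extends to $\ol X(R)$, and $f/g\in R$.
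\end{lemm}

\begin{proof}
If $Z$ is left proper, then $(y,x)$ extends to $\ol Z(R)$. An integral equation
for $f/g$ then specialises to one over $R$, so $f/g\in R$. Conversely, the
valuative criterion for $\ol Z\to\ol Y$ need only be tested on $K$-points of
the dense open $Z$, \cite[0894]{Stacks}, so $Z$ is left proper. Moreover $f/g$
lies in every valuation ring of $k(Z)$ containing the coordinate ring of a
given small affine open of $\ol Z$. So it is integral over that ring.
\end{proof}

\begin{coro}
Correspondences are closed under composition, and the graph of a morphism of
$\MSch_\sS$ is a correspondence.
\end{coro}

\begin{proof}
After enlarging $K$ and extending $R$, a $K$-point of $|\beta\circ\alpha|$
comes from matching points of $|\alpha|$ and $|\beta|$. Apply Lem.~\ref{val} to
$\alpha$ and then to $\beta$. The conclusions descend from the extension $R'$
to $R=R'\cap K$. For graphs, lift $y$ through an admissible blowup on which the
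morphism is ambient, using properness.
\end{proof}

\subsection{Local structure of correspondences}

\begin{prop}\label{cech}
Let $\tau$ be $\Nis$ or $\et$. Let $\sV\to\sX$ be the disjoint union of a basic
covering in $\sC$, and write $\sV^n$ for its $n$-th fibre power over $\sX$,
with $\sV^0=\sX$. Then the \v Cech complex
\[ \cdots\xrightarrow{\partial}\Ztr(\sV^2)\xrightarrow{\partial}\Ztr(\sV)
   \xrightarrow{\partial}\Ztr(\sX)\to0 \]
of presheaves on $\sC$ becomes exact after $\Mt$-sheafification.
\end{prop}

\begin{proof}
Let $\beta\in\Ztr(\sV^n)(\sY)$ satisfy $\partial\beta=0$. We show that $\beta$
is a boundary locally on $\sY$.

The closure of $|\beta|$ is proper over $\ol Y$. So its image $\ol Z$ in
$\ol Y\times_{\ol S}\ol X$ is closed, and with its reduced structure it is
proper over $\ol Y$. The part of $\ol Z$ over $Y^\circ$ is the image of
$|\beta|$, which is dense in $\ol Z$ and finite over $Y^\circ$. So
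Cor.~\ref{split} applies to $\sZ=(\ol Z,Y^\infty|_{\ol Z})$ and
$W=\ol Z\times_{\ol X}\ol V$. Replace $\sY$ by $\sY_j$, $\sZ$ by its strict
transform, and $\beta$ by its pullback. We now have an $\ol X$-morphism
$s\colon\ol Z\to\ol V$, and $\beta$ is supported on the closed subscheme
\[ E_n=\ol Z\times_{\ol X}\ol{V^n}\subseteq\ol Y\times_{\ol S}\ol{V^n}. \]

For $r\geq0$ define
\[ h\colon E_r\to E_{r+1},\qquad
   (z,v_1,\dots,v_r)\mapsto(z,s(z),v_1,\dots,v_r). \]
These maps are the usual contraction of the \v Cech nerve of a morphism with a
section. Restricting over $Y^\circ$ and applying the functor $c(-/Y^\circ)$
gives
\[ \beta=\partial h_*\beta+h_*\partial\beta=\partial h_*\beta. \]

It remains to see that $h_*\beta$ is a correspondence. As a section of a
separated morphism, $h$ is a closed immersion. So it identifies the closures of
the components of $\beta$ with those of $h_*\beta$, compatibly with the
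projections to $\ol Y$ and $\ol X$. The moduli of $\sV^n$ and $\sV^{n+1}$ are
both pulled back from $\ol X$. Hence left properness and admissibility are
preserved.
\end{proof}

Write $\ZZ(\sX)$ for the free abelian presheaf on $\hom_{\MSch_\sS}(-,\sX)$.

\begin{prop}\label{qfh}
The graph map $\ZZ(\sX)\to\Ztr(\sX)$ becomes an isomorphism after
$\Mrqfh$-sheafification.
\end{prop}

\begin{proof}
Any $\sY$ is covered by the reduced closures of the finitely many irreducible
components of $Y^\circ$. So we need only consider sections over pairs $\sY$
with $\ol Y$ integral. For such a pair, distinct morphisms have distinct
integral graphs. This gives injectivity.

Let $\alpha\in\Ztr(\sX)(\sY)$, and let $d$ be the number of points in the
geometric generic fibre of $|\alpha|\to Y^\circ$. We show by induction on $d$
that $\alpha$ is locally a linear combination of graphs. If $d=0$ then
$\alpha=0$. Otherwise choose a component $Z$ of $\alpha$. By admissibility,
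$\OO_{\ol Z}[f/g]$ is a finite $\OO_{\ol Z}$-algebra. It is independent of the
local equations, and equals $\OO_{\ol Z}$ over $Z$. Its spectrum, with the
modulus pulled back from $\ol Y$, is a pair $\sZ$ with integral total space and
interior $Z$. It comes with ambient morphisms
\[ \sY\xleftarrow{\ p\ }\sZ\xrightarrow{\ q\ }\sX, \]
and $p$ is a covering by Cor.~\ref{cover}.

The cycle $\alpha\circ p$ is supported on $Z\times_{Y^\circ}|\alpha|$. The
geometric generic fibre of this scheme over $Z$ has $d$ points, one of which
lies on the graph of $q$. Subtracting a suitable multiple of that graph from
$\alpha\circ p$ therefore leaves a correspondence with at most $d-1$ such
points, and the induction applies.
\end{proof}

\section{Sheaves with transfers}\label{s4}

For a presheaf $G$ on $\sC$, put
\[ TG(\sX)=\hom_{\PSh(\sC)}(\Ztr(\sX),G). \]
This is a presheaf with transfers, functorially in $G$. Evaluation at the
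identity defines $\epsilon\colon TG\to G$.

If $F$ has transfers, we get a morphism $\sigma_F\colon F\to TF$ of presheaves
on $\sC$, given by $\sigma_F(s)(\alpha)=\alpha^*s$. Write $\delta=\sigma_{TG}$.
Conversely, a morphism $\sigma\colon G\to TG$ defines transfers on $G$ exactly
when
\begin{equation}\label{coalg}
\epsilon\sigma=\id\qquad\text{and}\qquad T(\sigma)\sigma=\delta\sigma.
\end{equation}
Indeed, these equations say that $\id^*s=s$ and
$\beta^*\alpha^*s=(\alpha\circ\beta)^*s$. A morphism $u\colon F\to G$ respects
transfers exactly when $T(u)\sigma_F=\sigma_Gu$.

\begin{prop}\label{formal}
Suppose that $T$ sends sheaves to sheaves, and let $F$ be a presheaf with
transfers. Then $aF$ has unique transfers respected by $\eta\colon F\to aF$,
and $\eta$ is universal among morphisms from $F$ to sheaves with transfers.
\end{prop}

\begin{proof}
A morphism from $aF$ to a sheaf is the same thing as a morphism from $F$. As
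$TaF$ is a sheaf, there is a unique $\sigma\colon aF\to TaF$ with
$\sigma\eta=T(\eta)\sigma_F$. The equations \eqref{coalg} compare morphisms
from $aF$ to the sheaves $aF$ and $TTaF$. So they can be checked after
composing with $\eta$, where they follow from those for $F$:
\[ \epsilon\sigma\eta=\eta\epsilon\sigma_F=\eta,\qquad
   T(\sigma)\sigma\eta=TT(\eta)T(\sigma_F)\sigma_F
   =TT(\eta)\delta\sigma_F=\delta\sigma\eta. \]
Now let $u\colon F\to G$ be a morphism to a sheaf with transfers, and let
$v\colon aF\to G$ be its extension. Then
$T(v)\sigma\eta=T(u)\sigma_F=\sigma_Gv\eta$. Since $TG$ is a sheaf,
$T(v)\sigma=\sigma_Gv$. That is, $v$ respects transfers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Prop.~\ref{formal} it suffices to show that $TG$ is a sheaf whenever $G$ is.

Let $\tau$ be $\Nis$ or $\et$, and let $\{\sV_i\to\sX\}$ be a basic covering.
The functor $\Ztr$ takes finite disjoint unions to direct sums. So applying
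$\hom(-,G)$ to Prop.~\ref{cech} gives an exact sequence
\[ 0\to TG(\sX)\to\prod_iTG(\sV_i)\to\prod_{i,j}TG(\sV_i\times_\sX\sV_j). \]
By \eqref{crit}, $TG$ is a sheaf.

Let $\tau=\rqfh$. Then Prop.~\ref{qfh} gives
$TG(\sX)\cong\hom(\ZZ(\sX),G)=G(\sX)$. So $\epsilon\colon TG\to G$ is an
isomorphism, and $TG$ is a sheaf.
\end{proof}

\begin{rema}
In the last case, $\sigma=\epsilon^{-1}$ is the unique way to give $G$
transfers. So we also recover the equivalence
$\Shv_{\Mrqfh}(\MCor_\sS)\cong\Shv_{\Mrqfh}(\MSch_\sS)$ of
\cite[Thm.~6.9]{KM}.
\end{rema}

\appendix
\section{Two counterexamples}

For a covering $\{\sV_i\to\sX\}$, put
$F=\coker(\bigoplus_i\Ztr(\sV_i)\to\Ztr(\sX))$. As a presheaf with transfers,
$F$ is generated by the class of $\id_\sX$, which is locally zero. So every
morphism from $F$ to a sheaf with transfers vanishes, and $a^{tr}F=0$. The
conclusion of Theorem~\ref{A} therefore forces $aF=0$. In other words, every
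correspondence to $\sX$ must locally be a sum of correspondences to the
$\sV_i$.

\subsection{The Zariski topology}
The following is an adaptation of \cite[Ex.~6.13]{MVW}.

\begin{prop}\label{zar}
Let $k$ be a field and $\sS=(\Spec k,\varnothing)$. For $\tau=\Zar$, the
conclusion of Theorem~\ref{A} fails on both $\MSch_\sS$ and $\MSm_\sS$.
\end{prop}

\begin{proof}
Regard schemes as pairs with empty modulus. Such a pair has no nontrivial
admissible blowups, so all morphisms out of it are ambient. Consider the sieves
which contain an ordinary open covering after every pullback to such a pair.
They form a topology containing the generating families, so they include all
covering sieves.

Cover $X=\Spec k[x]$ by $V_0=X\setminus\{0\}$ and $V_1=X\setminus\{1\}$. Let
$Z$ be the correspondence $x^2-x=y$ from $\Spec k[y]$ to $X$. Over any open
neighbourhood $U$ of $y=0$, it is irreducible and meets both $x=0$ and $x=1$.
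But a component of a correspondence from $U$ to $V_i$ is closed in $U\times X$
and avoids $x=i$. So $Z|_U$ is not a sum of such correspondences.
\end{proof}

\subsection{The modulus condition under specialisation}\label{weak}
In \cite[Def.~5.6]{KM}, admissibility of a cycle is tested only after minimal
base changes to \emph{test pairs} $(\Spec R,\pi)$, where $R$ is a valuation
ring and $R[1/\pi]$ is its fraction field. Then \cite[Lem.~5.36]{KM} identifies
this with the componentwise condition that we have used. Read literally,
however, the first condition is weaker, because components of opposite sign can
cancel under specialisation. Call it \emph{weak admissibility}.

For $\tau=\Nis,\et$, our proof works with either reading. In Prop.~\ref{cech},
admissibility enters only in the last paragraph. There $h_*$ commutes with base
change, and $h$ remains a closed immersion over $\ol X$, so weak admissibility
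is preserved too. For $\tau=\rqfh$ the componentwise reading is forced, since
the weak one makes the theorem false.

\begin{exam}
Let $A=k[[f]]+t\,k((f))[[t]]$, a valuation ring of rank two, and put
\[ \sS=(\Spec A,f),\qquad\sX=(\Spec A[x]/(x(x-t)),\,f^2). \]
The cycle $\alpha=[x=0]-[x=t]$ from $\sS$ to $\sX$ is left proper. As $t$ is
divisible by all powers of $f$, it vanishes on every test pair with nonempty
modulus, and hence so does $\alpha$. So $\alpha$ is weakly admissible, although
neither component is admissible.

Cover $\sX$ by its two irreducible components $\sX_0,\sX_t$. Let $A'$ extend
$A$ to an algebraic closure of its fraction field. Morphisms from
$(\Spec A',f)$ lift through admissible blowups, Zariski coverings and finite
coverings. So if $\alpha$ were locally a sum $\alpha_0+\alpha_t$ of weakly
admissible cycles to $\sX_0$ and $\sX_t$, this would happen on some $\sY$
through which $(\Spec A',f)\to\sS$ factors. The degree of $\alpha_0$ is locally
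constant on $Y^\circ$, and equals $1$ where $t\neq0$. Hence $\alpha_0$
specialises to $[x=0]$ on the test pair $(\Spec A'/\sqrt{tA'},f)$, which is
minimal over $\sY$. Admissibility there says that $f^2$ divides $f$, which is
false.
\end{exam}

\end{document}
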